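\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\g}{\mathfrak g}
\newcommand{\uk}{\underline k}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}

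\begin{document}

\title[Power operations in string topology]{Power operations in string topology: arbitrary coefficients and rationally hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Ramadoss and Zhang proved that the rational string bracket of a rationally elliptic manifold preserves the Hodge decomposition. We extend their theorem to every commutative ring $k$. If a simply connected closed manifold is elliptic over $k$ and $n$ is a unit in $k$, then the $n$-th power operation is an automorphism of the loop homology ring and, up to a factor $n$, of the string Lie algebra. The proof is topological. We also show that ellipticity is not necessary. Among the moment-angle manifolds of simple $3$-polytopes and their free torus quotients, the rational string bracket preserves the Hodge decomposition exactly when the polytope is a product of simplices or a Pogorelov polytope. This gives infinitely many rationally hyperbolic examples in every dimension $d\ge 6$.
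\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a simply connected closed oriented manifold of dimension $d$, $\LL X$ is its free loop space, and $k$ is a commutative ring. Chas and Sullivan \cite{ChS} defined the loop product $\bullet$ on $H_*(\LL X,k)$ and the string bracket $\{-,-\}$ on $H^{S^1}_*(\LL X,k)$. Running through a loop $n$ times defines a power operation $\Phi^n$ on $H_*(\LL X,k)$. When $n$ is a unit in $k$, it also defines an operation $\tilde\Phi^n$ on $H^{S^1}_*(\LL X,k)$ (see Section \ref{s:power}). For $k=\Q$, the common eigenspaces with eigenvalues $n^p$ form the \emph{Hodge decompositions}
\[
H_*(\LL X,\Q)=\bigoplus_p H^{(p)},\qquad H^{S^1}_*(\LL X,\Q)=\bigoplus_p H^{S^1,(p)} .
\]
Berest, Ramadoss and Zhang \cite[Theorems 1.1 and 4.3]{BRZ2} proved that, if $X$ is rationally elliptic, then both operations are \emph{Hodge graded}:
\begin{equation}\label{graded}
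\{H^{S^1,(p)},H^{S^1,(q)}\}\subseteq H^{S^1,(p+q-1)},\qquad H^{(p)}\bullet H^{(q)}\subseteq H^{(p+q)} .
\end{equation}
The first inclusion had been conjectured for all $X$ in \cite{BRZ1}. For general $X$, both operations preserve the associated filtrations \cite{FeT,BRZ1}.

The proof in \cite{BRZ2} uses the Duflo--Kontsevich isomorphism, so it needs both characteristic zero and a finite-dimensional homotopy Lie algebra. In this paper we go beyond each of these restrictions.

We call $X$ \emph{elliptic over $k$} if it is rationally elliptic and, for each prime $\ell$ that is not a unit in $k$, the numbers $\dim H_i(\Omega X,\F_\ell)$ grow at most polynomially in $i$. The latter condition is $\F_\ell$-ellipticity in the sense of F\'elix, Halperin and Thomas \cite{FHT}.

\begin{theorem}\label{main}
Assume that $X$ is elliptic over $k$, and let $n$ be an integer that is a unit in $k$. Then
\[
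\Phi^n(a\bullet b)=\Phi^n(a)\bullet\Phi^n(b),\qquad
\{\tilde\Phi^n\alpha,\tilde\Phi^n\beta\}=n\,\tilde\Phi^n\{\alpha,\beta\}
\]
for all $a,b\in H_*(\LL X,k)$ and $\alpha,\beta\in H^{S^1}_*(\LL X,k)$.
\end{theorem}

For $k=\Q$ this is \eqref{graded}. In general it covers torsion classes, all primes, and every $n$ for which $\tilde\Phi^n$ is defined.

\begin{corollary}\label{cor1}
\begin{enumerate}
\item[(a)] If $X$ is rationally elliptic, there is an integer $N\ge1$ such that the conclusion of Theorem \ref{main} holds over every commutative $\Z[1/N]$-algebra.
\item[(b)] If $X$ is a homogeneous space or a biquotient of a simply connected compact Lie group, the conclusion holds over every $k$, in particular over $\Z[1/n]$.
\item[(c)] If $X$ is elliptic over $\F_\ell$, then $H_*(\LL X,\F_\ell)$ and $H^{S^1}_*(\LL X,\F_\ell)$ have decompositions into generalized eigenspaces, indexed by $p\in\Z/(\ell-1)$, which satisfy \eqref{graded}.
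\end{enumerate}
\end{corollary}

We derive Theorem \ref{main} from a more general statement. Let $F$ be the free group on $x,y$. Each $w\in F$ defines a product $\bullet_w$ on $H_*(\LL X,k)$: intersect the base points of two families of loops, then compose the loops according to $w$. Thus $\bullet=\bullet_{xy}$. The chains on the fibres of the evaluation map $\LL X\to X$ form a local system of complexes $\Ad$ on $X$. We call a local system \emph{unipotent} if it can be built from the constant system by shifts and homotopy colimits.

\begin{theorem}\label{words}
Assume that $\Ad$ is unipotent over $k$. If the exponent sums $r,s$ of $x,y$ in $w\in F$ are units in $k$, then
$a\bullet_w b=\Phi^r(a)\bullet\Phi^s(b)$ for all $a,b\in H_*(\LL X,k)$.
\end{theorem}

Next we return to $k=\Q$ and ask whether ellipticity is necessary for \eqref{graded}. Let $P$ be a simple $3$-polytope with $m$ facets, and let $K$ be the dual triangulation of $S^2$. A \emph{belt} is a chordless cycle in $K$ that is not the boundary of a face. One calls $P$ a \emph{Pogorelov polytope} if it is not the tetrahedron and $K$ has no belts of length $3$ or $4$. Examples are the dodecahedron and all other fullerenes (see \cite{BEMPP}). The torus $T^m$ acts on the moment-angle manifold $\mathcal Z_P$, which is $2$-connected of dimension $m+3$ (see \cite{BP}). Its quotients by freely acting subtori include all quasitoric $6$-manifolds over $P$.

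\begin{theorem}\label{toric}
Let $X=\mathcal Z_P/T'$, where $T'\subset T^m$ is a subtorus, possibly trivial, that acts freely. The following are equivalent:
\begin{enumerate}
\item[(i)] the rational loop product of $X$ is Hodge graded;
\item[(ii)] the rational string bracket of $X$ is Hodge graded;
\item[(iii)] $P$ is a product of simplices or a Pogorelov polytope.
\end{enumerate}
If $P$ is a Pogorelov polytope, then $X$ is rationally hyperbolic.
\end{theorem}

\begin{corollary}\label{cor2}
In every dimension $d\ge6$, there are infinitely many rational homotopy types of rationally hyperbolic simply connected closed manifolds that satisfy \eqref{graded}.
\end{corollary}

We know of no earlier rationally hyperbolic examples. The implication (ii)$\Rightarrow$(iii) also shows that the hypothesis of Theorem \ref{main} cannot simply be deleted. We do not characterize all manifolds that satisfy \eqref{graded}, and we do not decide whether $\Phi^n$ is multiplicative when $n$ is not a unit.

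Let us describe the proofs and the origin of their ingredients. The authors of \cite{BRZ2} remark that they know no geometric explanation of \eqref{graded}, and the proof of Theorem \ref{words} supplies one. Following Klein \cite{Kl}, we view the intersection of base points as the cap product with a twisted Thom class. We show that, when $\Ad$ is unipotent, this class is unique up to a scalar. (Uniqueness statements of a similar kind appear in \cite{FeT2}.) It follows that $\bullet_w$ does not change when $x$ and $y$ are conjugated \emph{independently}. In a finite $\ell$-group with $\ell\nmid n$, the element $(xy)^n$ is a product of conjugates of $x^n$ and $y^n$, and an approximation argument finishes the proof. This last step is a group version of the first Kashiwara--Vergne equation \cite{KV}. Such identities are also familiar from Galois actions on free pro-$\ell$ groups \cite{Ih}. To prove that $\Ad$ is unipotent for elliptic $X$, we combine the structure theorem of \cite{FHT}, a lifting argument of Jones and McCleary \cite{JM}, and Koszul complexes as in \cite{DGI}.

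The Pogorelov examples have a different explanation. Their homotopy Lie algebras are so rigid that the product of two classes of Hodge degree at least $2$ is zero. For the remaining polytopes, other than products of simplices, a short belt gives an analogue of a Dehn twist that violates \eqref{graded}.

Section \ref{s:words} treats power operations and word maps, and Section \ref{s:unip} treats unipotent local systems. Theorems \ref{main} and \ref{words} are proved in Section \ref{s:main}, and Theorem \ref{toric} in Section \ref{s:toric}.

\section{Power operations and word maps}\label{s:words}

Homology has coefficients in $k$ unless stated otherwise.

\subsection{Power operations}\label{s:power}
Let $\E:H_*(\LL X)\to H_*^{S^1}(\LL X)$ be induced by the projection, and let $\M:H^{S^1}_*(\LL X)\to H_{*+1}(\LL X)$ be the transfer. Then $\Delta=\M\E$ is the BV operator, and
\begin{equation}\label{bracket}
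\{\alpha,\beta\}=(-1)^{|\alpha|+d}\,\E(\M\alpha\bullet\M\beta).
\end{equation}
For $n\in\Z$ put $\varphi^n(\gamma)(z)=\gamma(z^n)$ and $\Phi^n=\varphi^n_*$. Let $\LL X^{(n)}$ denote $\LL X$ with the circle action pulled back along $z\mapsto z^n$. Then $\varphi^n:\LL X^{(n)}\to\LL X$ is equivariant, and we have maps of Borel constructions
\[
\LL X_{hS^1}\xleftarrow{\ \rho\ }\LL X^{(n)}_{hS^1}\xrightarrow{\ \varphi^n\ }\LL X_{hS^1}.
\]
Suppose that $n$ is a unit in $k$. The homotopy fibre of $\rho$ is $B(\Z/n)$, so $\rho_*$ is invertible. We set $\tilde\Phi^n=n^{-1}\varphi^n_*\rho_*^{-1}$.

Let $\E'$ and $\M'$ be the projection and transfer for $\LL X^{(n)}$. The map $\rho$ is covered by a map of circle bundles which is the identity of $\LL X$ up to homotopy and has degree $n$ on the fibres. Hence $\rho_*\E'=\E$ and $\M'=n\M\rho_*$. Together with the equivariance of $\varphi^n$, this gives
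\begin{equation}\label{EM}
\M\tilde\Phi^n=\Phi^n\M,\qquad \E\Phi^n=n\tilde\Phi^n\E .
\end{equation}
Over $\Q$, therefore, $\M$ preserves the Hodge degree, while $\E$ and $\Delta$ lower it by one. This is the indexing of \cite[Theorems 1.1 and 1.2]{BRZ1}.

We use unreduced homology. The summand $H_*^{S^1}(\mathrm{pt})$ is stable under $\tilde\Phi^n$ and is killed by $\M$. So our formulas pass to the reduced homology used in \cite{BRZ1,BRZ2}.

\subsection{Word maps}
Let $\LL_m$ be the space of $m$-tuples of loops with a common base point. It fibres over $X$ with fibre $(\Omega X)^m$. A word $w$ in $m$ letters and their inverses defines a map $w:\LL_m\to\LL X$ over $X$. Up to homotopy over $X$, this map depends only on the class of $w$ in the free group. Conjugate words define freely homotopic maps. Similarly, an $m'$-tuple of words defines a map $\LL_m\to\LL_{m'}$.

The inclusion $j:\LL_{m+m'}\to\LL_m\times\LL_{m'}$ is pulled back from the diagonal of $X$. The Thom class of the diagonal gives a Gysin map
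\[
j^!:H_*(\LL_m\times\LL_{m'})\to H_{*-d}(\LL_{m+m'}),
\]
which is natural for maps over $X$ in each factor. For $w\in F$ we put $a\bullet_wb=\pm\, w_*j^!(a\times b)$. The sign depends only on degrees and is the one for which $\bullet_{xy}$ is the loop product \cite{CJ}. By naturality,
\begin{equation}\label{nat}
\Phi^ra\bullet\Phi^sb=a\bullet_{x^ry^s}b,\qquad \Phi^n(a\bullet b)=a\bullet_{(xy)^n}b .
\end{equation}

Let $e_i:\LL_m\to\LL_m$ replace the $i$-th loop by a constant loop. These are commuting idempotent maps over $X$. So $\pi_m=\prod_i(1-e_{i*})$ is an idempotent acting on $H_*(\LL_m)$ and on the Serre spectral sequence of $\LL_m\to X$. On the homology of the fibre, it projects onto the summand $\tilde H_*((\Omega X)^{\wedge m})$.

\begin{lemma}\label{poly}
Let $I\subset\Z F$ be the augmentation ideal. The additive map $\Z F\to\Hom(H_N(\LL_2),H_N(\LL X))$, $w\mapsto w_*$, vanishes on $I^{N+1}$.
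\end{lemma}

\begin{proof}
Put $m=N+1$. Since $\Omega X$ is connected, $\pi_m$ is zero on the homology of the fibre in degrees $\le N$. It is therefore nilpotent on $H_N(\LL_m)$, and hence zero there. For $g=(g_1,\dots,g_m)\in F^m$, the element $(g_1-1)\cdots(g_m-1)$ is sent to $(x_1\cdots x_m)_*\,\pi_m\, g_*=0$. Such elements span $I^m$.
\end{proof}

\begin{lemma}\label{conj}
Let $\Gamma$ be a nilpotent group generated by $g$ and $h$. Then every $w\in gh[\Gamma,\Gamma]$ has the form $ugu^{-1}\cdot vhv^{-1}$ with $u,v\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class $c$, the abelian case being clear. Let $\Gamma_i$ be the lower central series. By induction $w=g'h'z$, where $g',h'$ are conjugates of $g,h$ and $z$ lies in the central subgroup $\Gamma_c$. The commutator $[u,v]=uvu^{-1}v^{-1}$ induces a bimultiplicative map $\Gamma_{c-1}\times\Gamma/\Gamma_2\to\Gamma_c$ whose image generates $\Gamma_c$. Since $g',h'$ generate $\Gamma/\Gamma_2$, we have $z=[u,g'][v,h']$ for some $u,v\in\Gamma_{c-1}$. Then $w=ug'u^{-1}\cdot vh'v^{-1}$.
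\end{proof}

\subsection{Hodge degrees zero and one}
Let $k=\Q$ and $\mathfrak p=\pi_*(\Omega X)\otimes\Q$. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems,
\begin{equation}\label{MM}
H_*(\Omega X,\Q)=\bigoplus_{p\ge0}\Sym^p\mathfrak p,\qquad \varphi^n_*=n^p\ \text{ on }\ \Sym^p\mathfrak p .
\end{equation}
The next lemma is needed only in Section \ref{s:toric}. Closely related statements are \cite[Theorem 1.3]{BRZ1} and \cite[Theorem 1.3]{Na}.

\begin{lemma}\label{low}
For every $X$, we have $H^{(p)}\bullet H^{(q)}\subseteq H^{(p+q)}$ whenever $p\le1$.
\end{lemma}

\begin{proof}
Let $a\in H^{(p)}$. It suffices to show that $a\bullet_{xyxy}b=2^p\,a\bullet_{xy^2}b$ for all $b$. If $p=0$, then $a=\Phi^0a$ comes from the constant loops, and both sides equal $a\bullet_{y^2}b$.

Let $p=1$ and put $a'=(x,x)_*a\in H_*(\LL_2)$. The operator $(x^2,y^2)_*$ commutes with $\pi_2$ and multiplies $a'$ by $2$. By \eqref{MM} and the Serre spectral sequence, its eigenvalues on the image of $\pi_2$ have the form $2^i$ with $i\ge2$. Hence $\pi_2a'=0$. As $\Phi^0a=0$, this says that $a'=(x,1)_*a+(1,x)_*a$. Applying the word $x_1yx_2y$ to $j^!(a'\times b)\in H_*(\LL_3)$, we obtain
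\[
a\bullet_{xyxy}b=a\bullet_{xy^2}b+a\bullet_{yxy}b .
\]
The words $xy^2$ and $yxy$ are conjugate, so the two terms are equal.
\end{proof}

\section{Unipotent local systems}\label{s:unip}

\subsection{Definitions}
For a space $Y$, let $\Loc(Y)$ be the stable $\infty$-category of functors from the singular complex of $Y$ to the derived $\infty$-category $\mathcal D(k)$. We write $\Hom$ for homotopy classes of maps, $\underline V$ for the constant system with fibre $V$, and $H^i(Y;N)=\Hom(\uk,N[i])$. The groups $H_*(Y;N)$ are the homology of the colimit of $N$. For a map $f:Y'\to Y$, the pullback $f^*$ has a left adjoint $f_\sharp$, which commutes with homotopy base change. The system $f_\sharp\uk$ consists of the chains on the homotopy fibres of $f$, and $H_*(Y;f_\sharp\uk)=H_*(Y')$. In this notation $\Ad=\ev_\sharp\uk$, where $\ev:\LL X\to X$ is the evaluation map.

Now let $Y$ be simply connected. Then $\Loc(Y)$ is the derived $\infty$-category of DG modules over $C_*(\Omega Y)$. We write $\cH_*(N)$ for the homology of the fibre of $N$, which is a module over $H_*(\Omega Y)$. The \emph{unipotent} systems form the smallest full subcategory that contains $\uk$ and is closed under shifts and colimits. (They are the $k$-cellular modules of \cite{DGI}.) This class contains all constant systems. It is closed under extensions, retracts and external tensor products, and under extension and restriction of scalars.

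\begin{lemma}\label{crit}
\begin{enumerate}
\item[(a)] If $\cH_i(N)=0$ for almost all $i$, then $N$ is unipotent.
\item[(b)] Let $N_0\to N_1\to\cdots$ be maps with unipotent cofibres. If $\varinjlim\cH_*(N_i)=0$, then $N_0$ is unipotent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the Postnikov tower of $N$ is finite, and its layers are constant because $\pi_1Y=0$. In (b), the colimit of the $N_i$ is zero, so $N_0[1]$ is the colimit of the cofibres of the maps $N_0\to N_i$.
\end{proof}

\begin{lemma}\label{orth}
Let $Y$ be a simply connected finite complex and $N,T\in\Loc(Y)$. Assume that $N$ is unipotent, that $\cH_i(N)=0$ for $i\le0$, and that $H^i(Y;T)=0$ for $i<0$. Then $\Hom(N,T)=0$.
\end{lemma}

\begin{proof}
We construct $T=T_0\to T_1\to\cdots$ with $H^i(Y;T_m)=0$ for $i<m$. Given $T_m$, put $V_m=H^m(Y;T_m)$. Truncation gives a map $V_m[-m]\to C^*(Y;T_m)$. Its adjoint $\underline{V_m}[-m]\to T_m$ is an isomorphism on $H^m(Y;-)$. Let $T_{m+1}$ be its cofibre. Since $H^1(Y;V_m)=0$, the long exact sequence gives $H^i(Y;T_{m+1})=0$ for $i\le m$.

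Let $T_\infty$ be the colimit. As $Y$ is finite, $H^*(Y;T_\infty)=0$. Since $N$ is unipotent, it follows that $\Hom(N,T_\infty)=0$. Hence every map $N\to T$ factors through the fibre $T^\circ$ of $T\to T_\infty$. This fibre is a sequential colimit of iterated extensions of the systems $\underline{V_m}[-m]$, so $\cH_i(T^\circ)=0$ for $i>0$. Since $\cH_i(N)=0$ for $i\le0$, the standard $t$-structure gives $\Hom(N,T^\circ)=0$.
\end{proof}

\subsection{Elliptic manifolds}
We use the following result of F\'elix, Halperin and Thomas \cite[Theorems B and C]{FHT}, in the form given in \cite[Section 4]{JM}.

\smallskip
\emph{Let $X$ be a simply connected finite complex such that $\Gamma=H_*(\Omega X,\F_\ell)$ has polynomial growth. Then $\Gamma$ contains a central sub Hopf algebra $\Gamma_0$, and $\Gamma_0$ contains a polynomial subalgebra $\F_\ell[z_1,\dots,z_r]$, with generators of positive degree, over which $\Gamma$ is a free module of finite rank.}

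\begin{proposition}\label{ell}
If $X$ is elliptic over $k$, then $\Ad$ is unipotent over $k$.
\end{proposition}

\begin{proof}
\emph{The case $k=\Q$.} The map $\varphi^2$ is a map over $X$, so it induces an endomorphism $\psi$ of $\Ad$. Consider the sequence
\[
\Ad\xrightarrow{\psi-1}\Ad\xrightarrow{\psi-2}\Ad\xrightarrow{\psi-4}\cdots .
\]
By \eqref{MM}, the colimit of the fibre homologies is zero. Each $\Sym^p\mathfrak p$ is finite-dimensional, so each cofibre has finite-dimensional fibre homology. Now apply Lemma \ref{crit}.

\emph{The case $k=\F_\ell$.} Choose $\Gamma_0$ and $z_1,\dots,z_r$ as above. Composition of loops makes $\Ad$ an algebra. The skeletal filtration of $X$ gives a multiplicative spectral sequence $H^*(X)\otimes\Gamma\Rightarrow H^*(X;\Ad)$ with finitely many nonzero columns. On each page, the $\ell$-th power of a central element of even degree is a cycle. So a power of each $z_i$ survives (this is the argument of \cite[Lemma 2.3]{JM}). Replace $z_i$ by this power, of even degree $m_i$. Then $z_i$ is the restriction to a fibre of a map $\tilde z_i:\uk[m_i]\to\Ad$.

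For $N\in\Loc(X)$, monodromy around the tautological loop is a natural automorphism of $\ev^*N$. Its adjoint is a natural map $\Ad\otimes N=\ev_\sharp\ev^*N\to N$, which on fibres is the action of $C_*(\Omega X)$. Composing with $\tilde z_i$ gives a natural map
\[
\zeta_i:N[m_i]\to N
\]
that induces multiplication by $z_i$ on $\cH_*(N)$. Let $\kappa_iN$ be its cofibre. Each functor $\kappa_i$ preserves shifts and colimits.

The functor $\kappa=\kappa_r\cdots\kappa_1$ sends the free module $C_*(\Omega X)$ to a system with fibre homology $\Gamma/(z_1,\dots,z_r)$. This is finite-dimensional, so the system is unipotent. The free module generates $\Loc(X)$ under shifts and colimits. Hence $\kappa N$ is unipotent for every $N$.

Call $N$ \emph{torsion} if every $z_i$ acts locally nilpotently on $\cH_*(N)$. If $N$ is torsion, so is $\kappa_iN$. If moreover $\kappa_iN$ is unipotent, then so is $N$, by Lemma \ref{crit}(b) applied to the sequence $N\to N[-m_i]\to N[-2m_i]\to\cdots$ given by $\zeta_i$. By descending induction along $\kappa_r\cdots\kappa_1N$, every torsion system is unipotent.

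Finally, $\cH_*(\Ad)$ is $\Gamma$ with the adjoint action. Since $\Gamma_0$ is a central sub Hopf algebra, an element $z\in\Gamma_0$ acts by $h\mapsto\sum\pm z'hS(z'')=\varepsilon(z)h$, where $S$ is the antipode and $\varepsilon$ the counit. So every $z_i$ acts by zero, and $\Ad$ is torsion.

\emph{The general case.} Let $\Lambda\subseteq\Q$ be obtained from $\Z$ by inverting the primes that are units in $k$. Consider the class of $V\in\mathcal D(\Lambda)$ for which $\Ad\otimes^{\mathbf L}_\Lambda V$ is unipotent. It is closed under shifts and colimits. By the two cases above, it contains $\Q$, and it contains $\F_\ell$ for every prime $\ell$ that is not a unit in $\Lambda$. It therefore contains $\Q/\Lambda=\bigoplus_\ell\Z/\ell^\infty$, and hence $\Lambda$. Now extend scalars from $\Lambda$ to $k$.
\end{proof}

\subsection{Rigidity of the Gysin map}

\begin{proposition}\label{rigid}
Assume that $\Ad$ is unipotent. For $u,v\in F$, let $\phi=(uxu^{-1},vyv^{-1}):\LL_2\to\LL_2$. Then $\phi_*j^!=j^!$ on $H_*(\LL X\times\LL X)$.
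\end{proposition}

\begin{proof}
Let $\delta:X\to X^2$ be the diagonal, and put $T=\delta_\sharp\uk$. Poincar\'e duality with coefficients in $T$ gives
\begin{equation}\label{PD}
H^i(X^2;T)\cong H_{2d-i}(X^2;T)=H_{2d-i}(X).
\end{equation}
This group is zero for $i<d$, and it is $k$ for $i=d$.

Let $O$ be a tubular neighbourhood of $\delta(X)$. Since $O\simeq X$, the unit $\uk\to\delta^*T$ defines a class in $H^0(O;T)$. Its product with the Thom class lies in
\[
H^d(O,O\setminus\delta(X);T)\cong H^d(X^2,X^2\setminus\delta(X);T).
\]
Let $\theta\in H^d(X^2;T)$ be the image of this product. Under \eqref{PD} it corresponds to $\pm[X]$, so it is a generator.

Put $Y=\LL X\times\LL X$ and $f=\ev\times\ev:Y\to X^2$. By base change, $f^*T=j_\sharp\uk$. The cap product with $f^*\theta$ is a map
\[
H_*(Y)\to H_{*-d}(Y;j_\sharp\uk)=H_{*-d}(\LL_2).
\]
By the construction of $\theta$, it is the composite of passage to $H_*(f^{-1}O,f^{-1}O\setminus\LL_2)$, the cap product with the Thom class, and the isomorphism $H_*(f^{-1}O)\cong H_*(\LL_2)$. In other words, it is $j^!$.

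The constant loops split $f_\sharp\uk=\Ad\boxtimes\Ad$ as $\uk\oplus N$. Here $N$ is unipotent, and $\cH_i(N)=0$ for $i\le0$. By Lemma \ref{orth} applied to $T[d]$,
\[
H^d(Y;j_\sharp\uk)=\Hom(f_\sharp\uk,T[d])=H^d(X^2;T)\oplus\Hom(N,T[d])=k\cdot f^*\theta .
\]

Conjugate words give freely homotopic maps, so $j\phi\simeq j$. A choice of homotopy makes $\phi$ a self-map of $\LL_2$ over $Y$ in the $\infty$-category of spaces. It thus gives an endomorphism of $j_\sharp\uk$ that induces $\phi_*$ on $H_*(Y;j_\sharp\uk)$. This endomorphism sends $f^*\theta$ to $\lambda f^*\theta$ for some $\lambda\in k$. Therefore $\phi_*j^!=\lambda j^!$.

The class $j^!([X]\times[X])=\pm[X]$ is carried by the constant loops, so it is fixed by $\phi_*$. Projecting to $H_d(X)=k$ shows that $\lambda=1$.
\end{proof}

\section{Power operations and the string bracket}\label{s:main}

\begin{proof}[Proof of Theorem \ref{words}]
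Fix homogeneous $a,b$, and let $\mu:\Z F\to H_*(\LL X)$ be the additive map with $\mu(g)=a\bullet_gb$. By Proposition \ref{rigid},
\begin{equation}\label{inv}
\mu(ux^ru^{-1}\,vy^sv^{-1})=\mu(x^ry^s)\qquad\text{for all }u,v\in F.
\end{equation}
By Lemma \ref{poly}, $\mu$ factors through $\Z F/I^m$ for some $m\ge1$, and this is a finitely generated abelian group. So the image of $\mu$ spans a finitely generated $\Z[1/rs]$-submodule $V$ of $H_*(\LL X)$.

Let $\ell\nmid rs$ be a prime and let $i\ge1$. Modulo $\ell^iV$, the map $\mu$ factors through the finite ring $\Z F/(I^m,\ell^i)$. The image $\Gamma$ of $F$ in this ring lies in the image of $1+I$, which is a group of $\ell$-power order. Thus $\Gamma$ is a finite $\ell$-group, and it is generated by $x^r$ and $y^s$. Since $w\in x^ry^s[F,F]$, Lemma \ref{conj} gives $u,v\in F$ such that $w=ux^ru^{-1}vy^sv^{-1}$ in $\Gamma$. By \eqref{inv},
\[
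\mu(w)-\mu(x^ry^s)\in\ell^iV .
\]
The intersection of all these submodules $\ell^iV$ is zero, because $V$ is finitely generated over $\Z[1/rs]$. Hence $\mu(w)=\mu(x^ry^s)$, and the theorem follows from \eqref{nat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ell}, Theorem \ref{words} applies to $w=(xy)^n$. Together with \eqref{nat}, this gives the first formula. By \eqref{EM},
\[
\E(\M\tilde\Phi^n\alpha\bullet\M\tilde\Phi^n\beta)=\E\Phi^n(\M\alpha\bullet\M\beta)=n\,\tilde\Phi^n\E(\M\alpha\bullet\M\beta).
\]
In view of \eqref{bracket}, this is the second formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(a) McGibbon and Wilkerson \cite{MW} proved that, for almost all primes $\ell$, the space $\Omega X$ is $\ell$-locally a finite product of odd spheres and loop spaces of odd spheres. Let $N$ be the product of the remaining primes.

(b) There is a principal bundle $G'\to G\to X$, where $G$ and $G'$ are compact Lie groups and $G$ is simply connected. It gives a fibration $\Omega G\to\Omega X\to G'$. By Bott's theorem, $H_*(\Omega G,\F_\ell)$ has polynomial growth. Since $G'$ is a finite complex, so does $H_*(\Omega X,\F_\ell)$. The same fibration shows that $X$ is rationally elliptic.

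(c) Let $n$ be a primitive root modulo $\ell$. The map $\varphi^n$ induces an algebra endomorphism of $H^*(\Omega X,\F_\ell)$ which is multiplication by $n$ on the indecomposables. So its eigenvalues are powers of $n$. By the Serre spectral sequences over $X$ and over $BS^1$, the same holds for $\Phi^n$ and $\tilde\Phi^n$. Define the summands of degree $p\in\Z/(\ell-1)$ as the generalized eigenspaces for $n^p$, and apply Theorem \ref{main}.
\end{proof}

\section{Manifolds over simple $3$-polytopes}\label{s:toric}

In this section $k=\Q$. Commutators, centres and derivations are taken in the graded sense.

\subsection{Lie models}\label{s:models}
Let $\mfa$ be a DG Lie model of $X$, and identify $\U\mfa$ with $\bigoplus_p\Sym^p\mfa$ by symmetrization. We use the following facts, which hold for every $X$. See \cite[Theorems 1.1 and 1.2]{BRZ1} and \cite[Theorems 2.2 and 4.2, Lemmas 3.1 and 3.2, Proposition 4.3]{BRZ2}.

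\begin{enumerate}
\item[(F1)] There are isomorphisms $H_*(\LL X)\cong\HH_*(\U\mfa)$ and $H^{S^1}_*(\LL X)\cong\HC_*(\U\mfa)$. They identify $\E$ and $\M$ with Connes' maps $I$ and $B$, and $H^{(p)}$ with $H_*(\mfa;\Sym^p\mfa)$.
\item[(F2)] The cap product with the fundamental class is an isomorphism
\[
\Psi:\HH^*(\U\mfa,\U\mfa)=H^*(\mfa;\U\mfa)\to H_*(\LL X).
\]
It takes the cup product to the loop product, and $H^*(\mfa;\Sym^p\mfa)$ onto $H^{(p)}$. In particular, $\Psi(D)\bullet b=\pm D\cap b$.
\end{enumerate}

Now let $X=\mathcal Z_P/T'$. Let $\Q[K]$ be the Stanley--Reisner ring, with a generator $v_s$ of degree $2$ for each vertex $s$. There is a fibration $X\to DJ_K\to B(T^m/T')$, where the Davis--Januszkiewicz space $DJ_K$ is formal with cohomology $\Q[K]$ (see \cite{BP,PR}). So the Lie cobar construction $\mfl_K$ on the dual coalgebra of $\Q[K]$ is a Lie model of $DJ_K$. Its free generators are dual to the nonconstant monomials supported on faces of $K$. The generators $u_s$ dual to the $v_s$ span its part of degree one.

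Regard $Q=\pi_1(T^m/T')\otimes\Q$ as an abelian Lie algebra in degree one. Then the kernel of the surjection $\mfl_K\to Q$ is a Lie model of $X$. The same is true if $\mfl_K$ is replaced by a quasi-isomorphic quotient.

Recall that $K$ is \emph{flag} if every clique in it spans a face. In that case $\Q[K]$ is Koszul, and $\mfl_K$ is quasi-isomorphic to the Lie algebra $\g$, with zero differential, whose enveloping algebra is the quadratic dual of $\Q[K]$ \cite[Section 9]{PR}:
\[
U=\U\g=\Q\langle u_s\rangle\big/\big(u_s^2,\ \ u_su_t+u_tu_s\ \text{ for all edges }\{s,t\}\big).
\]

\subsection{Pogorelov polytopes}
Let $P$ be a Pogorelov polytope. Then $K$ is flag and has no chordless $4$-cycles. So the common neighbours of two nonadjacent vertices form a clique. The neighbours of a vertex $s$ form a chordless cycle $\lk(s)$ of length at least $5$. Put $\st(s)=\lk(s)\cup\{s\}$.

Let $W$ be the right-angled Coxeter group of $K$. It is generated by the vertices, which are involutions, and adjacent vertices commute. By Tits' theorem (see \cite{Da}), any two reduced words for $g\in W$ differ by interchanges of consecutive commuting letters. The algebra $U$ has a basis $\{u_g\}_{g\in W}$, where $u_g$ is the product of the generators along a chosen reduced word. We have $u_gu_h=\pm u_{gh}$ if the lengths of $g$ and $h$ add, and $u_gu_h=0$ otherwise.

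Let $L(g)$ and $R(g)$ be the sets of possible first and last letters of reduced words for $g$. Both are cliques. Call a vertex $s$ \emph{free for $g$} if $s\notin L(g)\cup R(g)$ and some letter of $g$ lies outside $\st(s)$. In that case $sgs$ is reduced and $s\notin R(sg)$. Consequently, for every $f\in U$:
\begin{equation}\label{coef}
\begin{gathered}
\text{if $s$ is free for $g$, the coefficient of $u_{sg}$ in $[u_s,f]$}\\
\text{equals, up to sign, the coefficient of $u_g$ in $f$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{free}
Let $1\ne g\in W$. Then every vertex $s\ne g$ has a neighbour that is free for $g$, and the vertices free for $g$ span a connected subcomplex of $K$.
\end{lemma}

\begin{proof}
The set $J$ of vertices that are not free for $g$ is $L(g)\cup R(g)\cup N(g)$, where $N(g)$ consists of the vertices adjacent to all letters of $g$. If $g$ is a vertex, then $J=\st(g)$. We claim that otherwise $J$ is a union of two cliques. If $g$ has two distinct nonadjacent letters, then $N(g)$ is a clique, and hence so is $L(g)\cup N(g)$. If the letters of $g$ form an edge, then $J$ consists of the vertices of the two triangles containing it. If they form a triangle, then $J$ is its vertex set.

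A clique contains at most two vertices of a chordless cycle of length at least $5$. So two cliques cannot cover such a cycle. For a vertex $g\neq s$, the set $\st(g)\cap\lk(s)$ has three elements if $g\in\lk(s)$, and is a clique otherwise. In all cases $\lk(s)\not\subseteq J$, which is the first assertion.

The full subcomplex $K_J$ is either a cone or a flag complex without chordless cycles of length at least $4$. Hence $H^1(K_J)=0$. By Alexander duality, the full subcomplex on the complement of $J$ is connected.
\end{proof}

\begin{proposition}\label{der}
We have $H^0(\g;\Sym^p\g)=0$ for $p\ge1$, and $H^1(\g;\Sym^p\g)=0$ for $p\ge2$. Here the superscript on $H$ is the Chevalley--Eilenberg degree.
\end{proposition}

\begin{proof}
By \eqref{coef} and Lemma \ref{free}, the centre of $U$ is $\Q$. This is the first assertion.

The space $H^1(\g;U)$ consists of the derivations of $U$ modulo inner ones. The derivations given by $\partial_s(u_t)=\delta_{st}$ and $E_s(u_t)=\delta_{st}u_s$ map $\g$ to $\Sym^0\g$ and $\Sym^1\g$, respectively. It suffices to show that they span $H^1(\g;U)$. Let $D$ be a homogeneous derivation. Then
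\begin{equation}\label{cocycle}
[u_s,Du_s]=0,\qquad [u_s,Du_t]+[u_t,Du_s]=0\quad\text{for adjacent }s,t.
\end{equation}

\emph{Step 1.} Let $r_s$ be the algebra endomorphism of $U$ that fixes $u_t$ for $t\in\st(s)$ and kills the other generators. The element $u_s$ is central in its image. Applying $r_s$ to \eqref{cocycle} gives $[u_t,r_sDu_s]=0$ for all $t\in\lk(s)$. By \eqref{coef} and Lemma \ref{free}, $r_sDu_s\in\Q+\Q u_s$. After subtracting a combination of the $\partial_s$ and $E_s$, we may assume that $r_sDu_s=0$ for all $s$.

\emph{Step 2.} The elements of $W$ with a letter outside $\st(s)$ split into quadruples $\{g,sg,gs,sgs\}$, with $s$ free for $g$. The operator $[u_s,-]$ preserves the span of each quadruple, and its kernel there is spanned by $[u_s,u_g]$ and $u_su_gu_s$. Hence
\[
Du_s=\sum_{g:\ s\text{ free for }g}\big(\lambda_s(g)\,[u_s,u_g]+\mu_s(g)\,u_su_gu_s\big)
\]
with scalars $\lambda_s(g)$ and $\mu_s(g)$.

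\emph{Step 3.} Let $s,t$ be adjacent and free for $g$. Then $stg$ is reduced and $s,t\notin R(stg)$. The terms of \eqref{cocycle} that involve $u_{stg}$ therefore give
\[
\lambda_t(g)\,u_su_tu_g+\lambda_s(g)\,u_tu_su_g=0,
\]
that is, $\lambda_s(g)=\lambda_t(g)$. By Lemma \ref{free}, $\lambda_s(g)=\lambda(g)$ is independent of $s$. Subtract from $D$ the inner derivation $u_s\mapsto[u_s,\sum_g\lambda(g)u_g]$. This preserves the condition $r_sDu_s=0$ and makes every $\lambda_s(g)$ zero.

\emph{Step 4.} Now every $u_h$ occurring in $Du_t$ has $t\in R(h)$. The same holds for $[u_s,Du_t]$ when $s$ is adjacent to $t$. Suppose that $u_h$ occurs in $Du_s$. Then $h\ne1,s$, so some $t\in\lk(s)$ is free for $h$. By \eqref{coef}, $u_{th}$ occurs in $[u_t,Du_s]$. It does not occur in $[u_s,Du_t]$, because $t\notin R(th)$. This contradicts \eqref{cocycle}, so $D=0$.
\end{proof}

\begin{proposition}\label{pog}
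If $P$ is a Pogorelov polytope, then $X$ is rationally hyperbolic and $H^{(p)}\bullet H^{(q)}=0$ for all $p,q\ge2$.
\end{proposition}

\begin{proof}
We use the model $\mfa=\ker(\g\to Q)$, which has zero differential. For a $\g$-module $N$, Shapiro's lemma gives
\[
H^i(\mfa;N)=H^i(\g;(\U Q)^*\otimes N).
\]
Since $Q$ is odd, $(\U Q)^*$ is a finite iterated extension of trivial modules. So $H^i(\g;N)=0$ implies $H^i(\mfa;N)=0$. In particular $H^0(\mfa;\g)=0$, and $\mfa$ has zero centre. Being nonzero and positively graded, $\mfa$ is infinite-dimensional. Thus $X$ is rationally hyperbolic.

Let $p\ge2$. The kernel of the polarization map $\Sym^p\g\to\Sym^{p-1}\g\otimes Q$ is $\Sym^p\mfa$. By Proposition \ref{der} and the previous paragraph, the target has no nonzero $\mfa$-invariants. So neither does $\Sym^p\g/\Sym^p\mfa$. Hence $H^i(\mfa;\Sym^p\mfa)$ embeds in $H^i(\mfa;\Sym^p\g)=0$ for $i=0,1$. By (F2), $H^{(p)}$ lies in Chevalley--Eilenberg degrees at least $2$, and $H^{(p)}\bullet H^{(q)}$ lies in degrees at least $4$.

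It remains to show that $\mfa$ has cohomological dimension at most $3$. Since $U$ is Koszul, $H^*(\mfa;\Q)=H^*(\g;(\U Q)^*)$ is computed by $\Q[K]\otimes(\U Q)^*$, with differential $\sum_s v_s\otimes u_s$. The Chevalley--Eilenberg degree is the polynomial degree in the $v_s$. This complex is the Koszul complex of the space of linear forms $Q^*\subset\Q[K]$. Its homology is $H^*(X)$, so $\Q[K]/(Q^*)$ is finite-dimensional. Hence $Q^*$ contains a system of parameters $\theta_1,\theta_2,\theta_3$.

The Stanley--Reisner ring of a $2$-sphere is Cohen--Macaulay, and its quotient by a linear system of parameters lies in polynomial degrees at most $3$ (see \cite{BP}). Our complex is therefore quasi-isomorphic to a Koszul complex over $\Q[K]/(\theta_1,\theta_2,\theta_3)$, and $H^i(\mfa;\Q)=0$ for $i>3$. So the minimal free resolution of $\Q$ over $\U\mfa$ has length at most $3$.
\end{proof}

\subsection{Polytopes with a short belt}
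Now assume that $P$ is neither a Pogorelov polytope nor a product of simplices. A belt $C$ cuts $K$ into two discs $K_1$ and $K_2$, each with at least one interior vertex. We number the vertices of $C$ cyclically by $1,2,\dots$.

\begin{lemma}\label{belt}
One can choose a belt $C$ of length $3$ or $4$, and its numbering, so that $K_1$ has an interior vertex $a$ not adjacent to $1$ and one of the following holds:
\begin{enumerate}
\item[(A)] $K_2$ has an interior vertex $b$ not adjacent to $1$;
\item[(B)] $K_2$ is the cone over $C$ with apex $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l\in\{3,4\}$ be the least length of a belt. If $l=4$, then $K$ is flag.

Suppose that $K$ has a vertex $b$ of degree $l$. Its link $C$ is a belt. Let $K_2$ be its star. If every interior vertex of $K_1$ were adjacent to all vertices of $C$, then by planarity there would be only one such vertex. Then $P$ would be the triangular prism or the cube, which is excluded. So (B) holds for a suitable numbering.

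Otherwise, let $C$ be any belt of length $l$. To prove (A), suppose that all interior vertices of some $K_i$ are adjacent to $1$. If $l=3$, deleting the vertex $1$ from $K_i$ leaves a triangulated polygon without interior vertices. It has an ear at a vertex other than the adjacent vertices $2$ and $3$, and that vertex has degree $3$ in $K$. If $l=4$, an interior vertex of $K_i$ can be adjacent only to $1$, to $3$, and to its two neighbours on the chordless cycle $\lk(1)$. Since $K$ is flag, it has degree $4$. Both cases contradict our assumption.
\end{proof}

We need one computation. Let $\g_0$ be the Lie algebra on generators $x,y,z$ of odd degree, with relations $[x,x]=[y,y]=[z,z]=[y,z]=0$. Its enveloping algebra $U_0$ is the free product of exterior algebras $\Lambda(x)*\Lambda(y,z)$. We write $\equiv$ for equality modulo commutators.

\begin{lemma}\label{trace}
Put $c=[x,y]$, $f=[x,z]$ and $e=[z,c]$. Then $[f,c]\,[f,[c,e]]\not\equiv0$ in $U_0$.
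\end{lemma}

\begin{proof}
Since $c$ and $f$ are even,
\begin{equation}\label{Theta}
[f,c]\,[f,[c,e]]\equiv[[[f,c],f],c]\,e=(2fcfc-2cfcf-ffcc+ccff)\,e .
\end{equation}
Put $Y=xy$ and $Z=xz$. For a word $M$ in $Y,Z$, let $\langle M\rangle$ be the class of $M\,xyz$ modulo commutators. In a free product, the alternating words in basis elements of the two augmentation ideals are independent modulo commutators, apart from the relations given by signed cyclic rotation. The block $yz$ occurs exactly once in $M\,xyz$. So the classes $\langle M\rangle$ are linearly independent.

Let $m_1,\dots,m_4\in\{y,z\}$ and $M_i=xm_i$. Define $\epsilon_i\in\{0,\pm1\}$ by $m_im_{i+1}=\epsilon_i\,yz$. Since $x^2=0$,
\[
[x,m_1]\cdots[x,m_4]=\sum_{i=0}^4 w_i,\qquad w_i=(xm_1)\cdots(xm_i)(m_{i+1}x)\cdots(m_4x).
\]
Multiplying by $e=zxy-yxz-yzx-xyz$ and rotating, we find
\begin{align*}
w_4e&\equiv\langle M_4M_1M_2M_3\rangle-\langle M_1M_2M_3M_4\rangle,\\
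w_0e&\equiv\langle M_2M_3M_4M_1\rangle-\langle M_1M_2M_3M_4\rangle,\\
w_ie&\equiv\epsilon_i\,\langle M_{i+2}\cdots M_4\,(ZY-YZ)\,M_1\cdots M_{i-1}\rangle\qquad(i=1,2,3).
\end{align*}
The coefficients of $\langle ZZYY\rangle$ in $fcfce$, $cfcfe$, $ffcce$ and $ccffe$ are therefore $0$, $-1$, $-2$ and $1$. Its coefficient in \eqref{Theta} is $5$.
\end{proof}

\begin{proposition}\label{fail}
If $P$ is neither a Pogorelov polytope nor a product of simplices, then $\{H^{S^1,(2)},H^{S^1,(2)}\}\not\subseteq H^{S^1,(3)}$.
\end{proposition}

\begin{proof}
Choose $C,a,b$ as in Lemma \ref{belt}.

\emph{Step 1: a map to $\g_0$.} Define a homomorphism $\Q[\xi,\eta,\zeta]/(\xi\eta,\xi\zeta)\to\Q[K]$ by
\[
\xi\mapsto v_1,\qquad
\eta\mapsto\begin{cases}v_2v_3&\text{if }|C|=3,\\ v_3&\text{if }|C|=4,\end{cases}\qquad
\zeta\mapsto\begin{cases}v_a+v_b&\text{in case (A)},\\ v_a&\text{in case (B)}.\end{cases}
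\]
The source is a quadratic monomial algebra, so it is Koszul. Its dual Lie algebra is $\g_0$, with $x,y,z$ dual to $\xi,\eta,\zeta$. We obtain a DG Lie map $\sigma:\mfl_K\to\g_0$ with $\sigma(u_1)=x$ and $\sigma(u_a)=z$. In case (A) we also have $\sigma(u_b)=z$.

The ring $\Q[C]$ is a complete intersection, with the relation $v_1v_2v_3$ or the relations $v_1v_3,\,v_2v_4$. So $H_*(\mfl_C)$ lies in degrees $1$ and $\nu$, where $\nu=4$ or $\nu=2$ respectively, and $H_\nu(\mfl_C)$ is dual to the space of relations. The relation $\xi\eta$ maps to one of these relations. Hence there is a cycle $c\in\mfl_C$ of degree $\nu$ with $\sigma(c)=[x,y]$.

\emph{Step 2: a model in which $c$ is central along $C$.} Let $\mfc$ be the quotient of $\mfl_C$ by the elements of degree greater than $\nu$ and their boundaries. Then $\mfl_C\to\mfc$ is a quasi-isomorphism, and $c$ is central in $\mfc$.

We have $\mfl_K=\mfl_{K_1}\sqcup_{\mfl_C}\mfl_{K_2}$, and the maps $\mfl_C\to\mfl_{K_i}$ are free extensions. Put $\mfl_i=\mfl_{K_i}\sqcup_{\mfl_C}\mfc$. In case (B) we have $\Q[K_2]=\Q[C]\otimes\Q[v_b]$, and we replace $\mfl_2$ by its quasi-isomorphic quotient $\mfc\times\Q u_b$. Set $\mfl=\mfl_1\sqcup_{\mfc}\mfl_2$. Pushouts of DG Lie algebras over $\Q$ along free extensions preserve quasi-isomorphisms, so $\mfl_K\to\mfl$ is a quasi-isomorphism. We use the model $\mfa=\ker(\mfl\to Q)$ of $X$. It is an ideal of $\mfl$ that contains all elements of degree at least $2$.

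\emph{Step 3: a twist along $C$.} Define a derivation $D$ of $\U\mfl$ as follows. It is zero on $\mfl_1$. In case (A), it is $[c^2,-]$ on $\mfl_2$. In case (B), it sends $u_b$ to $c^2$. Since $c$ is a central cycle of $\mfc$, the derivation $D$ is well defined and commutes with the differential. Since $\Sym^2\mfa$ is an $\mfl$-submodule containing $c^2$, we have $D(\mfl)\subseteq\Sym^2\mfa$. So $D$ restricts to $\U\mfa$, and $\Psi(D)\in H^{(2)}$.

Put $f=[u_1,u_a]$. In case (A) put $e=[u_b,c]$ and $h=e$. In case (B) put $e=[u_a,c]$ and $h=[u_b,e]$. These are cycles in $\mfa$, and in both cases $Df=0$ and $Dh=[c^2,e]$.

Let $\iota:H_*(\U\mfa)\to\HH_*(\U\mfa)$ be induced by the inclusion of the Hochschild $0$-chains. It kills commutators, and it maps $H_*(\Sym^p\mfa)$ to $H^{(p)}$. The element $f^2h$ agrees with its symmetrization modulo commutators, so $\beta=\iota(f^2h)$ lies in $H^{(3)}$. For a $0$-chain $w$ we have $Bw=1\otimes w$ and $D\cap(1\otimes w)=\pm Dw$. Therefore
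\[
\Psi(D)\bullet\Delta\beta=\pm\,\iota\big(f^2[c^2,e]\big).
\]
For even elements $f,g$, direct expansion gives $f^2g^2\equiv\mathrm{sym}(f,f,g,g)-\frac16[f,g]^2$, where $\mathrm{sym}$ is the symmetrized product. Polarizing in $g$, we obtain
\[
f^2[c^2,e]\equiv2\,\mathrm{sym}(f,f,c,[c,e])-\tfrac13\,[f,c]\,[f,[c,e]] .
\]
(The polarized identity is linear in $[c,e]$, so it remains valid for this odd element.)

Under $\E\iota$, the first term goes to $H^{S^1,(3)}$ and the second to $H^{S^1,(1)}$. The maps $\mfa\to\mfl\xleftarrow{\sim}\mfl_K\xrightarrow{\sigma}\g_0$ send the classes of $c,f,e$ to the elements with the same names in Lemma \ref{trace}. Since $U_0$ has zero differential, $U_0/[U_0,U_0]$ is a direct summand of $\HC_*(U_0)$. So the second term has nonzero image in $\HC_*(U_0)$, and
\begin{equation}\label{notin}
\E(\Psi(D)\bullet\Delta\beta)\notin H^{S^1,(3)} .
\end{equation}

\emph{Step 4: passage to the bracket.} The polynomial degree in $\Q[K]$ gives $\mfl$ and $\mfa$ a positive weight grading, which the differential preserves. Let $E$ be the derivation of $\U\mfa$ that multiplies by the weight, and put $\chi=\Psi(E)\in H^{(1)}$. By Cartan's formula (see \cite{Go} and \cite[Section 4.1]{Lo}), multiplication by the weight on $\HH_*(\U\mfa)$ is the operator
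\[
\gamma\mapsto\pm\Delta(\chi\bullet\gamma)\pm\chi\bullet\Delta\gamma .
\]
It is invertible on $H^{(2)}$, where all weights are positive. By Lemma \ref{low}, it follows that
\[
\Psi(D)=\Delta\alpha+\chi\bullet\alpha'\qquad\text{with }\alpha\in H^{(3)},\ \alpha'\in H^{(1)} .
\]
By the same lemma, $\chi\bullet\alpha'\bullet\Delta\beta\in H^{(4)}$. So \eqref{notin} implies that
\[
\{\E\alpha,\E\beta\}=\pm\E(\Delta\alpha\bullet\Delta\beta)\notin H^{S^1,(3)},
\]
although $\E\alpha$ and $\E\beta$ lie in $H^{S^1,(2)}$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{toric}]
The implication (i)$\Rightarrow$(ii) follows from \eqref{bracket} and \eqref{EM}. The implication (ii)$\Rightarrow$(iii) is Proposition \ref{fail}.

If $P$ is a product of simplices, then $\mathcal Z_P$ is $S^7$, $S^5\times S^3$ or $(S^3)^3$. So $X$ is rationally elliptic, and (i) holds by Theorem \ref{main}. If $P$ is a Pogorelov polytope, then (i) follows from Lemma \ref{low}, Proposition \ref{pog} and the commutativity of the loop product. The last assertion is part of Proposition \ref{pog}.
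\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
There are Pogorelov polytopes with arbitrarily large $m$, for example fullerenes. By the four colour theorem, every simple $3$-polytope supports a quasitoric manifold (see \cite{BP}). Equivalently, some subtorus of $T^m$ of dimension $m-3$ acts freely on $\mathcal Z_P$. For $6\le d\le m+3$, choose a subtorus $T'$ of it of dimension $m+3-d$. Then $X=\mathcal Z_P/T'$ has dimension $d$ and second Betti number $m+3-d$. Now apply Theorem \ref{toric} and let $m$ grow.
\end{proof}

\end{document}
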